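\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{problem}{Main Problem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\So}{\mathsf S}
\newcommand{\la}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Bl}{\mathcal B}

\begin{document}

\title[Growth of generic quadratic forms]{Growth of generic quadratic forms under discrete subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An indefinite quadratic or Hermitian form $o$ on $\K^d$ determines a totally geodesic subspace $\So^o$ of the symmetric space of $\SL_d(\K)$. For Lebesgue generic pairs of forms, we count the elements $\gamma$ of a discrete group for which $\So^o$ and $\gamma\So^{o'}$ are at distance at most $t$. For an arbitrary discrete group we prove a finiteness criterion and a bound on the growth exponent. For Zariski dense transverse subgroups of $\SL_d(\C)$, among them all Zariski dense projective Anosov subgroups, we find two sharp thresholds. The first, for finiteness, is temperedness of $L^2(\Gamma\backslash\SL_d(\C))$. Beyond the second, the count grows strictly faster than the orbit of a point. This faster growth occurs for Anosov groups in every dimension $d\geq7$, over $\R$ and over $\C$.
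\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix positive integers $p,q$ with $d=p+q\geq3$, and let $\K$ be $\R$ or $\C$. Write $G=\SL_d(\K)$, let $X$ be its Riemannian symmetric space, and fix a point $\tau\in X$. We consider quadratic (if $\K=\R$) or Hermitian (if $\K=\C$) forms of signature $(p,q)$, up to positive scalars. Such a form $o$ determines a totally geodesic copy $\So^o\subset X$ of the symmetric space of its isometry group. Given an infinite discrete subgroup $\Gamma<G$ and two forms, set
\[
N_{o,o'}(t):=\#\{\gamma\in\Gamma:\ d(\So^o,\gamma\So^{o'})\leq t\},\qquad
\delta(o,o'):=\limsup_{t\to\infty}\frac{\log N_{o,o'}(t)}{t}.
\]
Carvajales \cite{Car} posed the following problem for $o=o'$.

\begin{problem}
For which basepoints is $N_{o,o'}(t)$ finite, and how fast does it grow?
\end{problem}

He treated Zariski dense Borel--Anosov groups, and forms that are nondegenerate on every subspace of every limit flag. In that case $d(\So^o,\gamma\So^o)$ differs from $d(\tau,\gamma\tau)$ by a bounded amount, and $N_{o,o}(t)\asymp e^{\delta_\Gamma t}$, where $\delta_\Gamma$ is the critical exponent. For other forms the first distance can be much smaller than the second. In this paper we study Lebesgue generic pairs $(o,o')$, with no assumption on their position relative to the limit set.

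Let $\la^+$ be the cone of non-increasing vectors in $\la:=\{v\in\R^d:\sum v_i=0\}$. For $1\le j<d$ put
\[
\omega_j(v):=v_1+\dots+v_j,\qquad \alpha_j(v):=v_j-v_{j+1},\qquad\alpha_j^\vee:=e_j-e_{j+1}.
\]
We write $v\preceq w$ if $\omega_j(v)\le\omega_j(w)$ for all $j$. The half sum of positive roots is $\varrho=(\dim_\R\K)\sum_j\omega_j$. Define
\[
I:=\varrho\quad\text{if }\K=\C,\qquad I:=\varrho+\max_j\omega_j\quad\text{if }\K=\R.
\]
Let $\psi$ be Quint's growth indicator of $\Gamma$, and set
\begin{equation}\label{sharp}
\delta^\sharp_\Gamma:=\sup\Big\{\frac{\psi(w)-I(w-v)}{|v|}:\ v,w\in\la^+,\ 0\neq v\preceq w\Big\}.
\end{equation}
Our first result holds for every discrete group.

\begin{mainthm}\label{A}
Assume that $\psi<I$ on $\la^+\setminus\{0\}$. Then for almost every pair $(o,o')$ the function $N_{o,o'}$ takes finite values, and
\[
\delta_\Gamma\leq\delta(o,o')\leq\delta^\sharp_\Gamma<\infty.
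\]
\end{mainthm}

The representation $L^2(\Gamma\backslash G)$ is tempered exactly when $\psi\le\varrho$, by Lutsko--Weich--Wolf \cite{LWW}. So over $\R$ the theorem applies to every tempered group. This includes all Borel--Anosov groups when $d\ge4$ \cite[Theorem 1.4]{LWW}.

\subsection{Main results}

We say that $\Gamma$ is \emph{transverse} if it is transverse with respect to flags made of a line and a hyperplane (see Section \ref{sec:words}). Projective Anosov groups, relatively projective Anosov groups and their subgroups are transverse. Zariski density refers to $G$ as a real algebraic group.

Over $\C$, the threshold in Theorem \ref{A} is the correct one.

\begin{mainthm}\label{B}
Let $\Gamma<\SL_d(\C)$ be Zariski dense and transverse. If $L^2(\Gamma\backslash G)$ is not tempered, there is $t_0$ such that $N_{o,o'}(t_0)=\infty$ for a set of pairs of positive measure. Moreover, $L^2(\Gamma\backslash G)$ is tempered if and only if, for almost every pair and every $t$,
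\begin{equation}\label{subexp}
\#\{\gamma\in\Gamma:\ d(\So^o,\gamma\So^{o'})\le t,\ d(\tau,\gamma\tau)\le T\}\le e^{o(T)}\qquad(T\to\infty).
\end{equation}
\end{mainthm}

There is a second threshold inside the finite regime. Let $u_\Gamma\in\la^+$ be the unit vector at which $\psi$ is largest.

\begin{mainthm}\label{C}
Let $\Gamma<\SL_d(\C)$ be Zariski dense and transverse, with $\psi<\varrho$ on $\la^+\setminus\{0\}$.
\begin{enumerate}
\item One has $\delta(o,o')=\delta_\Gamma$ for almost every pair if and only if
\begin{equation}\label{crit}
\delta_\Gamma\,\alpha_j(u_\Gamma)\leq2\qquad\text{for all }j.
\end{equation}
\item If \eqref{crit} fails, there is a set of forms $o$ of positive measure for which $\delta(o,o')>\delta_\Gamma$ for every $o'$, including $o'=o$.
\item If $d\leq4$, the essential supremum of $\delta(o,o')$ equals $\delta_\Gamma^\sharp$.
\end{enumerate}
\end{mainthm}

In particular, the exponent found in \cite{Car} need not persist for generic forms. This happens for familiar groups.

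\begin{maincor}\label{D}
Let $d\geq7$ and $\K=\R$ or $\C$. There are Zariski dense projective Anosov subgroups of $G$ that satisfy the hypothesis of Theorem \ref{A}, and for which $\delta(o,o)>\delta_\Gamma$ on a set of positive measure. For $d=7$ and $\K=\C$, they can be chosen with $\delta_\Gamma$ arbitrarily close to $\sqrt{25/2}$ and $\operatorname{ess\,sup}\delta(o,o')$ arbitrarily close to $\sqrt{13}$.
\end{maincor}

The examples are small bendings of closed hyperbolic manifolds. Over $\R$ they are holonomies of closed convex projective manifolds.

\subsection{Method and outline of the proof}

The relative position of $\So^o$ and $g\So^{o'}$ is a vector $b\in\la^+$ whose norm is their distance. If $g$ has Cartan projection $w$ and the forms are random, then $b$ is near $v$ with probability at most about $e^{-I(w-v)}$. We prove this by dominating the probability by a convolution of three radial functions. Theorem \ref{A} follows.

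The lower bounds are second moment arguments on sets of words in $\Gamma$. For Theorem \ref{C} we ask $o$ to be almost degenerate on one attracting subspace of $\gamma$.

For Theorem \ref{B}, all $d-1$ invariants of the pencil of forms must be made small at once. We first show that a non-tempered group contains many elements exponentially close to transvections. Suitable products of these stay at bounded distance from a single subgroup $\SL_2(\C)$. For such a product we write down $d-1$ explicit conditions, shared between $o$ and $o'$, that bring the two subspaces close. Sharing the conditions halves the loss in the second moment, and this is what makes the threshold exact.

\subsection{Final remarks}

\subsubsection{What is not proved}
Our upper bounds concern generic pairs, not generic points of the diagonal $o=o'$. In the generality of Theorem \ref{A} this cannot be avoided (Remark \ref{diag}). If $\psi\le\varrho$ with equality somewhere and $\K=\C$, we obtain \eqref{subexp} but do not decide finiteness. For $d\ge5$ we do not show that the bound $\delta_\Gamma^\sharp$ is always attained.

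We also know of no non-tempered Zariski dense transverse subgroup of $\SL_d(\C)$ with $d\geq3$. For a Zariski dense Borel--Anosov subgroup of $\SL_3(\C)$, Theorem \ref{B} makes \eqref{subexp} equivalent to the temperedness conjectured by Kim--Minsky--Oh \cite{KMO}. This case of the conjecture is left open in \cite{LWW,Wolf}.

\subsubsection{Relation with earlier counting results}
The forms used in \cite{Car} lie in a domain of discontinuity, see Carvajales--Stecker \cite{CS}. Edwards--Lee--Oh count orbits of Borel--Anosov groups in affine symmetric spaces \cite{ELO}, and Cartan projections of transverse groups \cite{ELO2}. In negative curvature, Parkkonen--Paulin \cite{PP} count common perpendiculars between two properly immersed convex sets. Here the subspaces are not assumed to be properly immersed in the quotient.

\subsubsection{Borrowed ideas}
The second moment method is the energy method of Marstrand and Kaufman, see \cite{Mat}. Free semigroups of almost full growth come from Benoist \cite{Ben} and Quint \cite{Qui}. Lemma \ref{sep} is a quantitative form of the properness argument for transverse groups \cite{CZZ,KOW}. Wolf \cite{Wolf} showed that non-temperedness forces growth in singular directions. Lemma \ref{transv} is a statement of that kind with control of the group elements themselves. It uses the classical device of restricting to an abelian unipotent subgroup \cite{HT}.

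\subsection*{Plan of the paper}
Section \ref{sec:forms} fixes notation. Theorem \ref{A} is proved in Section \ref{sec:mean}. Section \ref{sec:words} contains two lemmas on words. They are used in Section \ref{sec:growth} for Theorem \ref{C} and Corollary \ref{D}, and in Section \ref{sec:finite} for Theorem \ref{B}. The last two sections are independent of each other.

\section{Forms of fixed signature}\label{sec:forms}

\subsection{Notations and terminology}

Let $K$ be $\mathrm{SO}(d)$ or $\mathrm{SU}(d)$, so that $X=G/K$ and $\tau=K$. For a matrix $g$ with $|\det g|=1$, let $a(g)\in\la^+$ list the logarithms of its singular values. Let $\lambda(g)\in\la^+$ list the logarithms of the moduli of its eigenvalues. Put $\vec d(gK,hK):=a(g^{-1}h)$ and $d:=|\vec d\,|$, where $|\cdot|$ is the standard Euclidean norm. Let $\theta:=e_1-e_d$.

For $v,w\in\la^+$, the relation $v\preceq w$ implies $|v|\le|w|$. The function $I$ is subadditive. On $\la^+$ it is invariant under the opposition involution.

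A form is represented by a Hermitian matrix $A$, and $g\cdot A=(g^{-1})^*Ag^{-1}$. Negligible sets of forms are those coming from Lebesgue negligible sets of matrices. If $|\det A|=1$ then
\[
\So^A=\{hK:\ h^*Ah\text{ is unitary}\}.
\]
When $|\det A|\asymp|\det h|\asymp1$, the point of $X$ defined by $h$ is at bounded distance from $\So^A$ if and only if $h^*Ah$ is bounded. Conjugating $\Gamma$ only translates the forms, so we do it freely.

\subsection{Relative position of two forms}

For $|\det A|=|\det R|=1$ define
\[
b(A,R):=\tfrac12\lambda(R^{-1}A).
\]
Up to the Weyl group, $b(A,g\cdot A)$ is the $(p,q)$-Cartan projection of \cite{Car} whenever the latter is defined. If $A$ and $B$ are bounded, taking norms in exterior powers gives
\begin{equation}\label{dom}
b(A,g\cdot B)=\tfrac12\lambda(B^{-1}g^*Ag)\preceq a(g)+O(1).
\end{equation}

\begin{lemma}\label{pos}
One has $d(\So^A,\So^R)=|b(A,R)|$. Moreover, there are $y\in\So^A$ and $y'\in\So^R$ such that
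\[
|\vec d(y,y')-b(A,R)|\leq1,\qquad d(\tau,y)\leq C(1+\log\|A\|+\log\|R\|).
\]
\end{lemma}

\begin{proof}
View points of $X$ as positive matrices $Y=hh^*$. The isometric involution $\sigma_A(Y)=A^{-1}Y^{-1}A^{-1}$ has fixed set $\So^A$ and satisfies $\vec d(\sigma_Az,\sigma_Az')=\vec d(z',z)$. The composition $\sigma_R\sigma_A$ is the action of $M:=R^{-1}A$. For all $z$ we have $\lambda(M)\preceq\vec d(z,Mz)$. If $y\in\So^A$ then $My=\sigma_Ry$, so $|\lambda(M)|\le2d(y,\So^R)$.

Conversely, let $0<\eps<1$. Triangularize $M$ by a unitary matrix and conjugate by a diagonal matrix that shrinks the off-diagonal part. This gives $z$ with
\[
\vec d(z,Mz)=\lambda(M)+O(\eps),\qquad d(\tau,z)\le C(1+\log(\|M\|/\eps)).
\]
The functions $z\mapsto\omega_j(\vec d(z,Mz))$ are convex along geodesics. For $j=1$ this holds because $\omega_1(\vec d(Y,Y'))\le s$ means $Y'\le e^{2s}Y$, and the geometric mean of matrices is monotone. The other cases follow by taking exterior powers. These functions are $\sigma_A$-invariant, because $M\sigma_A=\sigma_AM^{-1}$.

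If $\K=\R$, first replace $z$ by the midpoint of $z$ and $\bar z$. Let $y\in\So^A$ be the midpoint of $z$ and $\sigma_Az$. Then $\vec d(y,My)=\lambda(M)+O(\eps)$. The midpoint $y'$ of $y$ and $My=\sigma_Ry$ lies in $\So^R$, and $\vec d(y,y')=\frac12\vec d(y,My)$. Both claims follow.
\end{proof}

\subsection{Reminders on the growth indicator}

The number $\psi(v)/|v|$ is the infimum, over open cones $\mathcal C\ni v$, of the exponential growth rate of $\{\gamma:a(\gamma)\in\mathcal C\}$. We use the following facts from \cite{Qui}.

The function $\psi$ is homogeneous, upper semicontinuous and invariant under the opposition involution. It is non-negative on the limit cone $\mathcal L$, equals $-\infty$ elsewhere, and $\delta_\Gamma=\max_{|v|=1}\psi(v)$. If $F$ is continuous and homogeneous, and $F>\psi$ on $\la^+\setminus\{0\}$, then
\begin{equation}\label{conv}
\sum_{\gamma\in\Gamma}e^{-F(a(\gamma))+o(|a(\gamma)|)}<\infty.
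\end{equation}
If $\Gamma$ is Zariski dense, then $\mathcal L$ is convex with non-empty interior \cite{Ben} and $\psi$ is concave. In that case $u_\Gamma$ is unique, it is fixed by the opposition involution, and
\begin{equation}\label{tangent}
\psi\le\delta_\Gamma\langle u_\Gamma,\cdot\rangle.
\end{equation}

\section{Counting on average}\label{sec:mean}

In this section $A$ and $B$ range over a compact set $\mathcal U$ of invertible Hermitian matrices. They are rescaled to determinant $\pm1$ when we evaluate $b$.

\begin{lemma}\label{one}
$\Leb\{A\in\mathcal U:\ d(hK,\So^A)\le1\}\lesssim e^{-I(a(h))}$.
\end{lemma}

\begin{proof}
Write $hK=\mathsf ke^uK$ with $\mathsf k\in K$ and $u=a(h)$. The $(i,l)$ entry of $\mathsf k^*A\mathsf k$ must be $O(\min(1,e^{-u_i-u_l}))$. Put $\Sigma:=\sum_{i,l}(u_i+u_l)_+$. The measure is $O(e^{-\Sigma})$ over $\C$, and $O(e^{-\Sigma/2-\sum_i(u_i)_+})$ over $\R$.

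The kernel $|x+y|-|x-y|=2\operatorname{sgn}(xy)\min(|x|,|y|)$ is positive semidefinite. Hence
\[
\Sigma=\tfrac12\sum_{i,l}|u_i+u_l|\ge\tfrac12\sum_{i,l}|u_i-u_l|=2\sum_j\omega_j(u).
\]
Finally $\sum_i(u_i)_+=\max_j\omega_j(u)$.
\end{proof}

\begin{prop}\label{mean}
Let $g\in G$, $w=a(g)$ and $v\in\la^+$. Then
\[
\Leb\{(A,B)\in\mathcal U^2:\ |b(A,g\cdot B)-v|\le1\}\le C(1+|w|)^Ce^{-I(w-v)}.
\]
\end{prop}

\begin{proof}
Call the left side $P$. By \eqref{dom} we may assume $|v|\le|w|+C$. For a large constant $C'$, consider the $K$-bi-invariant functions
\[
m(h):=e^{-I(a(h))}\mathbf 1_{|a(h)|\le C'(1+|w|)},\qquad\chi(h):=\mathbf 1_{|a(h)-v|\le C'}.
\]
Take a pair counted by $P$, and let $y,y'$ be given by Lemma \ref{pos}. Integrate over $h,h'$ with $hK$ near $y$ and $h'K$ near $y'$, and apply Lemma \ref{one} to $A$ and to $B$ separately. Since $m(h)=m(h^{-1})$, we get $P\lesssim m*\chi*m(g)$. For $C'$ large, the same inequality holds at every $g'$ with $|a(g')-w|\le1$.

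Let $\mu=0$ if $\K=\C$. If $\K=\R$, let $\mu=\omega_k$, where $k$ maximizes $\omega_k(w-v)$. As $\mu$ is dominant, the spherical function $\Phi_\mu$ satisfies
\[
e^{(\mu-\varrho)(u)}\lesssim\Phi_\mu(e^u)\lesssim(1+|u|)^Ce^{(\mu-\varrho)(u)}\qquad(u\in\la^+).
\]
Integration against $\Phi_\mu$ is multiplicative for convolution of $K$-bi-invariant functions, and $\{|a-u|\le1\}$ has Haar measure $\asymp e^{2\varrho(u)}$; see \cite{GV} for these facts. Since $\varrho+\mu\le I$,
\[
Pe^{(\varrho+\mu)(w)}\lesssim\Big(\int m\Phi_\mu\Big)^2\int\chi\Phi_\mu\lesssim(1+|w|)^Ce^{(\varrho+\mu)(v)}.
\]
To finish, note that $(\varrho+\mu)(w-v)=I(w-v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The lower bound holds because $d(\So^o,\gamma\So^{o'})\le d(\tau,\gamma\tau)+O(1)$. By subadditivity $\psi(w)-I(w-v)\le I(v)$, so $\delta_\Gamma^\sharp$ is finite.

Let $s>\delta_\Gamma^\sharp$, and define
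\[
F(w):=\min\{I(w-v)+s|v|:\ v\in\la^+,\ v\preceq w\}.
\]
This function is continuous and homogeneous. It exceeds $\psi$ on $\la^+\setminus\{0\}$: use \eqref{sharp} for $v\ne0$, and the hypothesis for $v=0$. Summing Proposition \ref{mean} over a net of vectors $v$ and using \eqref{dom}, we get
\[
\int_{\mathcal U^2}e^{-s|b(A,\gamma\cdot B)|}\,dA\,dB\le e^{-F(a(\gamma))+o(|a(\gamma)|)}.
\]
By \eqref{conv} and Lemma \ref{pos}, $\sum_\gamma e^{-sd(\So^A,\gamma\So^B)}$ converges for almost every pair. For such a pair $N_{A,B}(t)=O(e^{st})$.
\end{proof}

\begin{rem}\label{temp}
Suppose only that $\psi\le I$. By Proposition \ref{mean}, the integral over $\mathcal U^2$ of the left side of \eqref{subexp} is $e^{o(T)}$. By the Borel--Cantelli lemma, \eqref{subexp} holds almost everywhere. This proves one implication of Theorem \ref{B}, for every discrete group.
\end{rem}

\begin{rem}\label{diag}
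Theorem \ref{A} fails on the diagonal. Let $\Gamma$ consist of the transvections $g=1+ve_1^*$ with $v\in\mathbb Ze_2+\mathbb Ze_3$. Its limit cone is $\R_+\theta$, and $\psi(\theta)=2<I(\theta)$. The matrix $M=A^{-1}g^*Ag$ has determinant one, $M-1$ has rank at most two, and $\operatorname{tr}M=d+(v^*Av)(A^{-1})_{11}$. If $A$ is indefinite on $\R e_2+\R e_3$, Dirichlet's theorem gives infinitely many $v$ with $v^*Av$ bounded. Then $N_{A,A}(t)=\infty$ for large $t$.
\end{rem}

\section{Words in transverse groups}\label{sec:words}

\subsection{Reminders on transverse groups}

From now on a \emph{flag} $\xi$ is a line contained in a hyperplane. We represent it by a unit vector $x_\xi$ and a unit covector $f_\xi$ with $f_\xi(x_\xi)=0$. Put $\kappa(\xi,\xi'):=|f_\xi(x_{\xi'})|$. Then
\begin{equation}\label{triv}
\kappa(g\xi,g\xi')\ge\frac{\kappa(\xi,\xi')}{\|g\|\,\|g^{-1}\|}.
\end{equation}

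Suppose that $\alpha_1(a(\gamma))\to\infty$ as $\gamma\to\infty$ in $\Gamma$. Every sequence of distinct elements then has a subsequence along which, up to unit scalars,
\begin{equation}\label{limit}
\gamma/\|\gamma\|\to x_{\zeta^+}f_{\zeta^-},\qquad\gamma^{-1}/\|\gamma^{-1}\|\to x_{\zeta^-}f_{\zeta^+}
\end{equation}
for two flags $\zeta^\pm$. The flags so obtained form the compact invariant \emph{limit set} $\Lambda$. The group is \emph{transverse} if moreover $\kappa(\xi,\xi')\ne0$ for all distinct $\xi,\xi'\in\Lambda$, see \cite{CZZ}.

Let $\xi_+:=(e_1,e_d^*)$ and $\xi_-:=(e_d,e_1^*)$.

\subsection{Products}

Let $L$, $N^+$, $N^-$ be the block diagonal, upper unipotent and lower unipotent subgroups for one of the partitions $(1,d-2,1)$ and $(1,\dots,1)$. We write $\Bl_\eps$ for a symmetric $\eps$-neighbourhood of the identity in $G$. The next lemma is standard.

\begin{lemma}\label{prod}
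There are $\eps_*,C>0$ with the following property. Let $g_i=n_i^-m_in_i^+$, with $m_i\in L$, $n_i^\pm\in N^\pm\cap\Bl_{\eps_i}$ and $\eps_i\le\eps_*$. Assume that $\mathrm{Ad}(m_i)|_{\mathfrak n^-}$ and $\mathrm{Ad}(m_i^{-1})|_{\mathfrak n^+}$ have norm at most $\eps_*$. Then
\[
g_1\cdots g_n=n^-\,m_1\ell_1m_2\cdots\ell_{n-1}m_n\,n^+,
\]
where $n^\pm\in N^\pm$ and $\ell_i\in L$ lie in $\Bl_{C\max\eps_i}$, and $\sum\|\ell_i-1\|\le C\sum\eps_i$.
\end{lemma}

\begin{proof}
Suppose that $g_1\cdots g_i=n^-Mn^+$ with $\|n^+-1\|=r_i$. Write $n^+n^-_{i+1}=\tilde n^-\ell_i\tilde n^+$, with all three factors within $C(r_i+\eps_{i+1})$ of the identity. Then
\[
g_1\cdots g_{i+1}=n^-(M\tilde n^-M^{-1})\cdot M\ell_im_{i+1}\cdot(m_{i+1}^{-1}\tilde n^+m_{i+1})n^+_{i+1}.
\]
For small $\eps_*$ we get $r_{i+1}\le\frac12r_i+C\eps_{i+1}$, and $M$ contracts $\mathfrak n^-$ by a factor $2^{-i}$. The estimates follow by induction.
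\end{proof}

\subsection{Separation}

Assume that $\Gamma$ is transverse and that $\xi_\pm\in\Lambda$. Let $\Lambda_\pm$ be the intersection of $\Lambda$ with a small closed neighbourhood of $\xi_\pm$. An \emph{alphabet of size $(S,S')$} is a finite set of elements $\gamma=n^-mn^+$ of $\Gamma$ as in Lemma \ref{prod}, such that
\[
|m_{11}|\asymp\|\gamma\|\asymp S,\qquad|m_{dd}|^{-1}\asymp\|\gamma^{-1}\|\asymp S'.
\]
We take the factors $n^\pm$ so close to the identity that every word $g$ in such letters satisfies $g\xi_+\in\Lambda_+$ and $g^{-1}\xi_-\in\Lambda_-$. Constants below may depend on those implicit in $\asymp$, but not on $S$, $S'$ or the alphabet.

\begin{lemma}\label{sep}
Every alphabet contains a subset of comparable cardinality in which distinct letters $\gamma,\gamma'$ satisfy
\[
\kappa(\gamma^{\pm1}\xi,\gamma'^{\pm1}\xi')\gtrsim1/(SS')\qquad\text{for all }\xi,\xi'\in\Lambda_\pm.
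\]
\end{lemma}

\begin{proof}
Put $g=\gamma^{-1}\gamma'$. Then $\kappa(\gamma\xi,\gamma'\xi')\gtrsim|f_\xi(gx_{\xi'})|/(SS')$. We claim that $|f_\xi(gx_{\xi'})|\gtrsim1$ for $\xi,\xi'\in\Lambda_+$, unless $g$ lies in a fixed finite set. The statement for inverses is symmetric. The lemma then follows by choosing an independent set in a graph of bounded degree.

If the claim fails, there is a sequence of data with the elements $g$ distinct and $f_\xi(gx_{\xi'})\to0$. Pass to a subsequence along which all flags converge and \eqref{limit} holds for $g$. The flags $\nu=\gamma^{-1}\xi_-$ and $\nu'=\gamma'^{-1}\xi_-$ lie in $\Lambda_-$, and $g\nu'=\nu$. Since $e_1^*\gamma=m_{11}e_1^*n^+$, and likewise for $\gamma'$,
\[
|f_\nu(gx_{\xi'})|\asymp|e_1^*(\gamma'x_{\xi'})|/S\asymp1.
\]
In particular $\|gx_{\xi'}\|\gtrsim1$, so $\kappa(\xi,g\xi')\to0$. By transversality $\lim g\xi'=\lim\xi\in\Lambda_+$. Hence $\kappa(\nu,g\xi')\asymp1$, and the last display gives $\|gx_{\xi'}\|\asymp1$.

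Since $\|g\|\to\infty$, \eqref{limit} and transversality force $\zeta^-=\lim\xi'\in\Lambda_+$. The same argument for $g^{-1}$ gives $\zeta^+=\lim g\xi'\in\Lambda_+$. But $\nu'$ stays away from $\zeta^-$, so $\nu=g\nu'$ converges to $\zeta^+$. This contradicts $\nu\in\Lambda_-$.
\end{proof}

We call such a subset a \emph{separated} alphabet. Consider two words $g,g'$ of the same length, whose $i$-th letters come from a separated alphabet of size $(S_i,S_i')$. If they first differ at the $l$-th letter, Lemma \ref{sep} and \eqref{triv} give
\begin{equation}\label{branch}
\kappa(g\xi_+,g'\xi_+)\ge\prod_{i\le l}(CS_iS_i')^{-1}.
\end{equation}
The same holds for $\kappa(g^{-1}\xi_-,g'^{-1}\xi_-)$, reading the words from the right. In particular, distinct words are distinct elements of $\Gamma$.

\section{The growth threshold}\label{sec:growth}

\subsection{A random form}

\begin{lemma}\label{rand}
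Let $V_0\subset\K^d$ be a proper non-zero subspace, which is a line if $\K=\R$. There are a neighbourhood $\mathcal O$ of $V_0$, a random form $A$ of signature $(p,q)$, and events $\mathcal A_r(V)$ for $V\in\mathcal O$ and $0<r\le1$, with the following properties. The law of $A$ is absolutely continuous and supported on a compact set of invertible matrices. On $\mathcal A_r(V)$ one has $|\det(A|_V)|\lesssim r$. For every unit covector $f$ vanishing on $V$,
\[
\PP(\mathcal A_r(V))\asymp r,\qquad\PP(\mathcal A_r(V)\cap\mathcal A_r(V'))\lesssim r^2/\|f|_{V'}\|.
\]
\end{lemma}

\begin{proof}
Take $V_0=\langle e_1,\dots,e_j\rangle$. Consider a diagonal matrix with $p+1$ entries $1$, among them the entries $j$ and $j+1$, and $q-1$ entries $-1$. Let $\hat A$ be uniform in a small ball around it. Let the covector $\phi$ be independent and uniform in a small ball around $e_j^*+e_{j+1}^*$. Then $A:=\hat A-\phi^*\phi$ has signature $(p,q)$.

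If the columns of $U$ are an orthonormal basis of $V$, put $\Pi_V:=U(U^*\hat AU)^{-1}U^*$. Then
\[
\det(A|_V)=\det(\hat A|_V)\,(1-\phi\Pi_V\phi^*).
\]
Let $\mathcal A_r(V)$ be the event $|1-\phi\Pi_V\phi^*|\le r$. Given $\hat A$ and the direction of $\phi$, it confines $\|\phi\|$ to an interval of length $\asymp r$. This gives the first estimate, provided $\mathcal O$ and the ball for $\hat A$ are small compared with the ball for $\phi$.

Let $\K=\C$ and $\Delta=\Pi_V-\Pi_{V'}$. Since $f\Pi_V=0$, we have $\|\Delta\|\gtrsim\|f|_{V'}\|$. The two events imply $|\phi\Delta\phi^*|\le2r$. The directions of $\phi$ allowed by this inequality have measure $O(r/\|\Delta\|)$. To see this, diagonalize $\Delta$ and use that the squared modulus of a complex Gaussian has bounded density. The radial variable supplies the other factor $r$.

If $\K=\R$, the two events confine $\phi$ to slabs of width $O(r)$ normal to the lines $V$ and $V'$. The estimate is then immediate.
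\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
Let $\Gamma$ be Zariski dense and transverse, and let $w\in\mathcal L$ satisfy $\psi(w)>w_1-w_d$. Fix $j\ne k$, with $(j,k)=(1,d-1)$ if $\K=\R$. Let $0\le2c\le\alpha_j(w)$ and $0\le2c'\le\alpha_k(w)$, and put $v=w-c\alpha_j^\vee-c'\alpha_k^\vee$. Then for every
\[
s<\frac{\psi(w)-2c-2c'}{|v|},
\]
the pairs with $\delta(o,o')\ge s$ form a set of positive measure. If $c'=0$, there is a set of forms $o$ of positive measure for which this holds for every $o'$.
\end{prop}

\begin{proof}
The vector $v$ lies in $\la^+\setminus\{0\}$. We may assume $\psi(w)>2c+2c'$. Adding to $w$ a small interior vector of $\mathcal L$ does not decrease $\psi$, so we may also assume that $w$ is regular. Fix a small $\eps>0$.

\emph{Step 1: an alphabet.} We use the definition of $\psi$ and the pigeonhole principle. Along a sequence $T\to\infty$ we find at least $e^{T(\psi(w)-\eps)}$ elements whose Cartan projections lie within $O(1)$ of a single vector $Tw+O(\eps T)$. We may require that their attracting and repelling full flags converge uniformly as $T\to\infty$.

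By Zariski density, after multiplying them on the right by a fixed element of $\Gamma$, the two limiting full flags are opposite. Conjugate $\Gamma$ so that these are the standard ones. Then $\xi_\pm\in\Lambda$. For large $T$ our elements form an alphabet for the partition $(1,\dots,1)$, with $n^\pm$ as close to the identity as we wish. Fix such a $T$, and let $E$ be a separated subalphabet with $|E|\ge e^{T(\psi(w)-2\eps)}$.

\emph{Step 2: small distances.} Let $\gamma$ be a word of length $n$ in $E$. By Lemma \ref{prod}, $\gamma=n^-mn^+$ with $m$ diagonal and $\log|m|=nTw+O(\eps nT)$. Put
\[
V(\gamma):=n^-\langle e_1,\dots,e_j\rangle,\qquad W(\gamma):=(n^+)^{-1}\langle e_{k+1},\dots,e_d\rangle.
\]
Let $A$ and $B$ be independent random forms given by Lemma \ref{rand} for the two coordinate subspaces above. Put $r=e^{-2cnT}$ and $r'=e^{-2c'nT}$. Let $\mathcal E(\gamma)$ be the event that $A\in\mathcal A_r(V(\gamma))$ and $B\in\mathcal A_{r'}(W(\gamma))$. If $c'=0$, we instead fix any $B$ and omit the second condition.

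Write $\tilde A=(n^-)^*An^-$ and $\tilde B=n^+B^{-1}(n^+)^*$. The coefficients of the characteristic polynomial of $B^{-1}\gamma^*A\gamma$ are, up to sign,
\[
P_i=\sum_{|J|=|J'|=i}\overline{m_J}\,m_{J'}\det\tilde A_{JJ'}\det\tilde B_{J'J},\qquad m_J:=\prod_{l\in J}m_{ll}.
\]
The leading weight is that of $J=J'=\{1,\dots,i\}$. All other weights are smaller by a factor $e^{-\alpha_i(\log|m|)}$ at least. For $i=j$, the leading term contains a factor comparable to $\det(A|_{V(\gamma)})$. For $i=k$, it contains one comparable to $\det(B|_{W(\gamma)})$, by Jacobi's identity for minors of the inverse. Since $2c\le\alpha_j(w)$ and $2c'\le\alpha_k(w)$, on $\mathcal E(\gamma)$ we get
\[
\log|P_i|\le2nT(\omega_i(v)+O(\eps))\qquad\text{for all }i.
\]
The sequence $\omega_i(v)$ is concave in $i$. So the Newton polygon gives $\omega_i(b(A,\gamma\cdot B))\le nT(\omega_i(v)+O(\eps))$, and therefore
\begin{equation}\label{short}
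d(\So^A,\gamma\So^B)\le nT(|v|+O(\eps))\qquad\text{on }\mathcal E(\gamma).
\end{equation}

\emph{Step 3: second moment.} Let $Z_n:=(|E|^nrr')^{-1}\sum_\gamma\mathbf 1_{\mathcal E(\gamma)}$. Then $\EE Z_n\asymp1$.

The subspace $V(\gamma)$ contains the line of $\gamma\xi_+$ and lies in its hyperplane. The same holds for $W(\gamma)$ and $\gamma^{-1}\xi_-$. Suppose that two words first differ at the $l$-th letter from the left, and at the $l'$-th letter from the right. Such pairs form a proportion at most $|E|^{2-l-l'}$ of all pairs. By Lemma \ref{rand} and \eqref{branch},
\[
\EE Z_n^2\lesssim\frac1{|E|^nrr'}+\sum_{l,l'\ge1}|E|^{2-l-l'}e^{(l+l')T(w_1-w_d+O(\eps))}.
\]
For small $\eps$ this is bounded independently of $n$.

By the Paley--Zygmund inequality, $Z_n\gtrsim1$ with probability bounded below. Hence, with positive probability, this happens for infinitely many $n$. For each such $n$, at least $e^{nT(\psi(w)-2c-2c'-O(\eps))}$ elements satisfy \eqref{short}. Taking $\eps$ small finishes the proof.
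\end{proof}

\subsection{Proof of Theorem \ref{C}}

Write $u=u_\Gamma$, $\delta=\delta_\Gamma$ and $\varphi=\delta\langle u,\cdot\rangle$. Note that $\varrho(\alpha_j^\vee)=2$, and that $v\preceq w$ means that $w-v$ is a non-negative combination of the $\alpha_j^\vee$.

If \eqref{crit} holds, then $\varphi(w-v)\le\varrho(w-v)$ whenever $v\preceq w$. By \eqref{tangent},
\[
\psi(w)-\varrho(w-v)\le\varphi(v)\le\delta|v|.
\]
So $\delta^\sharp_\Gamma=\delta$, and Theorem \ref{A} gives $\delta(o,o')=\delta$ almost everywhere.

Suppose instead that $\delta\alpha_j(u)>2$ for some $j$. The sequence $\omega_i(u)$ is concave and symmetric, so $\omega_i(u)\ge u_1$ for $1\le i<d$. Hence
\[
\psi(u)=\varphi(u)=\sum_i\delta\alpha_i(u)\,\omega_i(u)>2u_1=u_1-u_d.
\]
Apply Proposition \ref{lower} with $w=u$, $c'=0$ and $c$ small. Since
\[
\frac{\delta-2c}{|u-c\alpha_j^\vee|}=\delta+c(\delta\alpha_j(u)-2)+O(c^2)>\delta,
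\]
this proves (2) and completes the proof of (1).

We turn to (3). Since $\psi<\varrho$ and $\psi$ is upper semicontinuous, the supremum in \eqref{sharp} is attained. By concavity it is attained at a pair $(w,v)$ fixed by the opposition involution. Write $w-v=\sum c_j\alpha_j^\vee$.

Some $c_j$ vanishes. Otherwise we could replace $v$ by $(1+\eps)v$, which would increase the quotient because $\psi(w)<\varrho(w)$. If all $c_j$ vanish, then $\delta_\Gamma^\sharp=\delta$ and we are done. The remaining case is $d=4$, with support $J=\{1,3\}$ or $J=\{2\}$.

For $j\in J$ we have $\alpha_j(w)=\alpha_j(v)+2c_j\ge2c_j$. Also $\alpha_i(v)\ge c_j>0$ for each neighbour $i$ of $j$, so $v+\eps\alpha_j^\vee$ is admissible in \eqref{sharp}. Maximality then gives $\varphi^\sharp(\alpha_j^\vee)\ge2$, where $\varphi^\sharp:=\delta^\sharp_\Gamma\langle v,\cdot\rangle/|v|$. Consequently
\[
\psi(w)=\varphi^\sharp(v)+2\sum_{j\in J}c_j\ge2\sum_{j\in J}\omega_j(w)>2w_1=w_1-w_4.
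\]
For $J=\{2\}$, the strict inequality uses $w_2=\alpha_2(w)/2>0$. Proposition \ref{lower} now gives $\operatorname{ess\,sup}\delta(o,o')\ge\delta_\Gamma^\sharp$, and Theorem \ref{A} gives the reverse inequality. \qed

\subsection{Proof of Corollary \ref{D}}

Let $\Gamma_0<\mathrm{SO}_0(d-1,1)$ uniformize a closed hyperbolic manifold with an embedded two-sided totally geodesic hypersurface. Let $\rho_z$ be its bending along this hypersurface by $c_z=\operatorname{diag}(e^{-(d-1)z},e^z,\dots,e^z)$, for $z\in\K$, as in \cite{JM}. For small $z$ the group $\Gamma=\rho_z(\Gamma_0)$ is projective Anosov \cite{GW}. We take $z\ne0$ if $\K=\R$, and $z\notin\R\cup i\R$ if $\K=\C$.

We check Zariski density. The Lie algebra of the Zariski closure of $\Gamma$ contains both $\mathfrak{so}:=\mathfrak{so}(d-1,1)$ and $\mathrm{Ad}(c_z)\mathfrak{so}$. As $\mathfrak{so}$-modules, $\mathfrak{sl}_d(\R)=\mathfrak{so}\oplus\mathfrak s$ with $\mathfrak s$ irreducible. If $Y\in\mathfrak{so}$ is non-zero and supported on the first row and column, then
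\[
\mathrm{Ad}(c_z)Y=\cosh(dz)Y+\sinh(dz)Y'\qquad\text{with }0\ne Y'\in\mathfrak s.
\]
So the Lie algebra contains a non-zero multiple of $\mathfrak s$. In the complex case it also contains $i\,\mathfrak{so}$. Hence it is the Lie algebra of $G$.

For $\gamma\in\Gamma_0$ we have $a(\gamma)=\ell(\gamma)\theta$, where $\ell$ is the hyperbolic displacement, whose critical exponent is $d-2$. By Kassel \cite[Theorem 1.4]{Kas}, for every $\eps>0$ and all small $z$,
\[
|a(\rho_z\gamma)-a(\gamma)|\le\eps|a(\gamma)|+C_\eps\qquad(\gamma\in\Gamma_0).
\]
Thus, as $z\to0$, the limit cone shrinks to $\R_+\theta$ and $\psi(w)\le(d-2+o(1))w_1$. Moreover $\psi(w)\ge d-2-o(1)$ for some $w=\theta+o(1)$. In particular $\delta_\Gamma\to(d-2)/\sqrt2$. Theorem \ref{A} applies, because $I(\theta)\ge d$.

Since $d-2>4$, for a small fixed $c>0$ we have
\[
\frac{d-2-2c}{|\theta-c\alpha_1^\vee|}>\frac{d-2}{\sqrt2}.
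\]
Proposition \ref{lower}, with $j=1$ and $c'=0$, proves the first assertion.

Now let $d=7$ and $\K=\C$. Proposition \ref{lower} with $(j,k)=(1,6)$ and $c=c'=\frac16$ gives $\operatorname{ess\,sup}\delta(o,o')\ge\sqrt{13}-o(1)$. For the converse, let $\varphi$ be the scalar product with $(\frac52,\frac12,0,0,0,-\frac12,-\frac52)$, a vector of norm $\sqrt{13}$. We have $\varphi(\theta)=5$. For fixed small $\eps$ and all small $z$, the functional $\varphi+\eps(\omega_2+\omega_5)$ dominates $\psi$, and its values on the $\alpha_j^\vee$ are at most $2$. As in the proof of Theorem \ref{C}, its norm bounds $\delta_\Gamma^\sharp$. \qed

\section{The finiteness threshold}\label{sec:finite}

Throughout this section $\K=\C$, and $\Gamma$ is Zariski dense, transverse and not tempered. By \cite{Ben} it contains a loxodromic element $h$. We conjugate so that $h$ is diagonal with entries of strictly decreasing moduli. Then $\xi_\pm\in\Lambda$. We use the partition $(1,d-2,1)$, and put
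\[
u_+(z):=1+ze_1e_d^*,\quad u_-(z):=1+ze_de_1^*,\quad D(z):=\operatorname{diag}(z,1,\dots,1,z^{-1}).
\]

\subsection{Elements close to transvections}

\begin{lemma}\label{transv}
There is $\eta>0$ such that, for each sign and every large integer $k$, one can find $S\in[e^{\eta k},e^{2k}]$ and at least $S^{2(d-1)}e^{\eta k}$ elements of $\Gamma$ in
\[
\Bl_{e^{-\eta k}}\cdot\{u_\pm(z):\ S\le|z|\le2S\}\cdot\Bl_{e^{-\eta k}}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: spherical averages.} By \cite[Corollary 1.3]{LWW}, the joint spectrum of $L^2(\Gamma\backslash G/K)$ contains a parameter that is not purely imaginary. Write parameters as $\mu\in\C^d$ with $\sum\mu_i=0$. There are then $\sigma>0$ and $f\in C_c(\Gamma\backslash G/K)$ whose spectral measure charges a compact set on which $\max_i\operatorname{Re}\mu_i\ge\sigma$.

Let $g_t=e^{-t/d}\operatorname{diag}(e^t,1,\dots,1)$ and $T_tf(y)=\int_Kf(y\mathsf kg_t)\,d\mathsf k$. The explicit formula for spherical functions of a complex group \cite[Chapter IV]{Hel} gives
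\[
\Phi_\mu(g_t)=\frac{c_d\,y_\mu(t)}{(\sinh t)^{d-1}},\qquad y_\mu(t)=\sum_i\frac{e^{\mu_it}}{\prod_{l\ne i}(\mu_i-\mu_l)},
\]
extended by continuity in $\mu$. We have $\prod_{l\ne i}(\partial_t-\mu_l)\,y_\mu=e^{\mu_it}$. Test this against $e^{-\mu_it}$ times a bump function on $[k,k+1]$, and integrate by parts. We obtain $\int_k^{k+1}|y_\mu|^2\gtrsim e^{2k\operatorname{Re}\mu_i}$, locally uniformly in $\mu$. By the spectral theorem, some $t\in[k,k+1]$ satisfies
\[
\|T_tf\|_2\gtrsim e^{(\sigma-(d-1))k}.
\]

\emph{Step 2: unipotent averages.} For $v\in\ker e_1^*$ let $u_v=1+ve_1^*$. For a large constant $C$ put
\[
Uf(y):=e^{-2(d-1)k}\int_{\|v\|\le Ce^k}f(yu_v)\,dv.
\]
Cover $K$ by finitely many charts $\mathsf k=\mathsf k_iu_vb$, with $v$ bounded and $b$ bounded in the stabilizer of $\C e_1$. Then $\mathsf kg_t=\mathsf k_ig_tu_{e^tv}b'$ with $b'$ bounded. Hence $|T_tf(y)|\lesssim\sum_iUf_1(y\mathsf k_ig_t)$, where $f_1$ is the indicator of a fixed compact set. So $\|Uf_1\|_2\gtrsim\|T_tf\|_2$.

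Let $\eps=e^{-\eta_1k}$, with $\eta_1>0$ small. Cover the support of $f_1$ by $\eps^{-C}$ sets $\Gamma g\Bl_\eps$, with $g$ bounded. The indicator $f_2$ of one of them satisfies $\|Uf_2\|_2\gtrsim\eps^C\|T_tf\|_2$. Expanding $\|Uf_2\|_2^2$ gives
\begin{equation}\label{returns}
\sum_{\gamma\in g^{-1}\Gamma g}\ \int_{\|v\|\le2Ce^k}\operatorname{vol}\{b\in\Bl_\eps:\ bu_v\in\gamma\Bl_\eps\}\,dv\gtrsim\eps^{2C}e^{2\sigma k}.
\end{equation}

\emph{Step 3: counting.} An element $\gamma$ that contributes to \eqref{returns} lies in $\Bl_\eps u_v\Bl_\eps$, so $\|\gamma^{-1}\|\asymp1+\|v\|$. For each $b$, the admissible $v$ form a set of bounded measure. Also $\gamma^{-1}b\in\Bl_\eps u_{-v}$ is bounded on $\ker e_1^*$. This confines the hyperplane $b(\ker e_1^*)$ to a ball of radius $O(1/\|\gamma^{-1}\|)$. So the contribution of $\gamma$ is $O(\|\gamma^{-1}\|^{-2(d-1)})$.

Apply the pigeonhole principle to the dyadic size of $v$, and to its direction up to $\eps$. For $\eta_1$ small we find a bounded $g'\in G$, a number $1\le S\lesssim e^k$, and at least $S^{2(d-1)}e^{\sigma k}$ elements of $\Gamma$ in
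\[
g'\Bl_{C\eps}\{u_+(z):|z|\le2S\}\Bl_{C\eps}g'^{-1},
\]
with $|z|\ge S$ if $S>1$. Discreteness bounds their number by $CS^C$. Hence $S\ge e^{\eta_2k}$ for some $\eta_2>0$.

\emph{Step 4: moving the flag.} By Zariski density and compactness, there is $\gamma_1$ in a fixed finite subset of $\Gamma$ such that $\gamma_1g'=n^-b$, with $n^-\in N^-$ and $b\in LN^+$ bounded. Conjugate our elements by $h^m\gamma_1$, and note that
\[
h^m\gamma_1g'=(h^mn^-h^{-m})\,h^mb.
\]
The first factor is within $e^{-m/C}$ of the identity. The second normalizes $\{u_+(z)\}$, multiplies $z$ by a constant of modulus $e^{O(m)}$, and conjugates $\Bl_{C\eps}$ into $\Bl_{e^{Cm}\eps}$. Taking $m$ to be a small multiple of $k$ proves the lemma for $u_+$. For $u_-$ use $h^{-m}$.
\end{proof}

\begin{lemma}\label{letters}
There is $\eta>0$ such that for every large $k$ there are $S_k\in[e^{\eta k},e^{3k}]$ and a separated alphabet $E_k$ of size $(S_k,S_k)$ with $|E_k|\ge S_k^{2(d-1)}e^{\eta k}$. Its letters have the form $n^-\ell D(z)n^+$, with $n^\pm,\ell\in\Bl_{e^{-\eta k}}$, $\ell\in L$ and $S_k\le|z|\le2S_k$.
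\end{lemma}

\begin{proof}
Let $\mathsf w$ be the Weyl element $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the plane $\langle e_1,e_d\rangle$. Then
\[
u_+(z)=u_-(1/z)D(z)\mathsf w\,u_-(1/z),\qquad u_-(z)=u_+(1/z)\mathsf w^{-1}D(z)u_+(1/z).
\]
Take the elements given by Lemma \ref{transv} for $u_+$ and $k$. Multiply them on the right by a single element given by that lemma for $u_-$ and $\lfloor\eta'k\rfloor$, with $\eta'$ small. The products lie in $\Bl D(z)\Bl D(z')\Bl$, where $\Bl$ is an exponentially small neighbourhood of the identity. The Gauss decomposition puts them in the required form. Now apply Lemma \ref{sep} and decrease $\eta$.
\end{proof}

\subsection{A sufficient condition for bounded distance}

Choose forms $A^\circ$ and $B^\circ$ of signature $(p,q)$ such that the first row of $A^\circ$ and the last row of $B^\circ$ both equal $e_2^*$. Let $\mathcal U\subset\mathcal U'$ be small concentric balls around $(A^\circ,B^\circ)$, the second with twice the radius of the first.

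Consider elements
\begin{equation}\label{shape}
\gamma=b_1D(z)b_2,\qquad b_1\in N^-L,\quad b_2\in N^+,\quad T_\gamma:=|z|\text{ large},
\end{equation}
with $b_1,b_2$ very close to the identity. The vectors $x=b_1e_1$ and $y=b_2^{-1}e_d$ span the lines of $\gamma\xi_+$ and $\gamma^{-1}\xi_-$. Put
\[
A_l:=x^*Ab_1e_l,\qquad B_l:=y^*Bb_2^{-1}e_l.
\]
Here $A_1$ and $B_d$ are real, and $A_2$ and $B_2$ are close to $1$. Define
\begin{gather*}
F_1:=A_1-2\operatorname{Re}\frac{A_2B_1}{B_2z},\qquad F_d:=B_d-2\operatorname{Re}\frac{B_2A_d}{A_2z},\\
F_l:=\frac{A_l}{A_2}-\frac{B_l}{B_2}\qquad(3\le l\le d-1).
\end{gather*}
Let $\mathcal E(\gamma)\subset\mathcal U'$ be the set where
\[
|F_1|,|F_d|\le T_\gamma^{-2},\qquad|F_l|\le T_\gamma^{-1}\quad(3\le l\le d-1).
\]
These conditions depend only on $x^*A$ and $y^*B$. Solving them for $A_1$, $B_d$ and $A_3,\dots,A_{d-1}$ shows that
\begin{equation}\label{first}
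\Leb(\mathcal E(\gamma)\cap\mathcal U)\asymp\Leb\mathcal E(\gamma)\asymp p_\gamma:=T_\gamma^{-2(d-1)}.
\end{equation}

\begin{lemma}\label{close}
There is $t_0$ such that $d(\So^A,\gamma\So^B)\le t_0$ for all $\gamma$ as in \eqref{shape} and all $(A,B)\in\mathcal E(\gamma)$.
\end{lemma}

\begin{proof}
Put $\tilde A=b_1^*Ab_1$ and $\tilde B=(b_2^{-1})^*Bb_2^{-1}$. Let $g$ be the matrix with columns
\[
g_1=ze_1-\frac{B_1}{B_2}e_2,\qquad g_2=\frac{e_2}{T_\gamma},\qquad g_l=e_l-\frac{A_l}{A_2}e_2\quad(3\le l\le d).
\]
Then $|\det g|=1$. All columns but the first are bounded. We have $g_1^*\tilde Ag_1=T_\gamma^2F_1+O(1)$, and $g_1^*\tilde Ag_l=O(1)$ for $l\ge2$. So $g^*\tilde Ag$ is bounded.

The matrix $\tilde g=D(z)^{-1}g$ has bounded columns, except for $\tilde g_d=ze_d-(A_d/A_2)e_2$. We compute
\[
\tilde g_d^*\tilde B\tilde g_d=T_\gamma^2F_d+O(1),\qquad\tilde g_d^*\tilde B\tilde g_l=-\bar zB_2F_l+O(1)\quad(3\le l\le d-1),
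\]
and $\tilde g_d^*\tilde B\tilde g_l=O(1)$ for $l=1,2$. So $\tilde g^*\tilde B\tilde g$ is bounded too. The point defined by $b_1g$ is therefore at bounded distance from both $\So^A$ and $\gamma\So^B$.
\end{proof}

\subsection{Correlations}

For $\gamma,\gamma'$ as in \eqref{shape}, write $T'=T_{\gamma'}$ and
\[
\kappa_+:=\max\{\kappa(\gamma'\xi_+,\gamma\xi_+),1/T'\},\qquad\kappa_-:=\max\{\kappa(\gamma'^{-1}\xi_-,\gamma^{-1}\xi_-),1/T'\}.
\]

\begin{lemma}\label{pair}
$\Leb(\mathcal E(\gamma)\cap\mathcal E(\gamma')\cap\mathcal U)\lesssim p_\gamma p_{\gamma'}(\kappa_+\kappa_-)^{-(d-1)}$.
\end{lemma}

\begin{proof}
Primes indicate quantities attached to $\gamma'$. By symmetry assume $\kappa_+\ge\kappa_-$. Fix a large constant $C_1$. If $T'\kappa_+\le C_1$, the bound follows from \eqref{first}. So assume $T'\kappa_+>C_1$.

Work in the basis $(b_1'e_l)$, in which $x'=e_1$ and $x=(x_1,\dots,x_d)$ with $|x_d|\asymp\kappa_+$. Choose $i\ge2$ for which $r:=|x_i|$ is largest. The covectors
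\[
\phi_l:=e_l^*-(x_l/x_d)e_d^*,\qquad\chi:=e_1^*-(x_1/x_i)e_i^*
\]
vanish on $x$. Their norms satisfy $\|\phi_1\|\lesssim1/\kappa_+$, $\|\chi\|\lesssim1/r$, and $\|\phi_l\|\lesssim r/\kappa_+$ for $l\ge2$. Perturb $A$ by
\[
H=s_1\phi_1^*\phi_1+\sum_{l=3}^{d-1}(s_l\chi^*\phi_l+\bar s_l\phi_l^*\chi),
\]
where $s_1\in\R$ and $s_l\in\C$ range over $|s_1|\le\kappa_+^2/C$ and $|s_l|\le\kappa_+/C$. For large $C$ the matrix $H$ is small. Since $x^*H=0$, the conditions defining $\mathcal E(\gamma)$ do not change.

The first row of $H$ is $s_1\phi_1+\sum s_l\phi_l$. So the perturbation adds $s_1$ to $A_1'$, adds $s_l$ to $A_l'$ for $3\le l\le d-1$, and does not change $A_2'$. It adds to $A_d'$ a linear function of the parameters, in which the coefficient of $s_1$ is $O(1/\kappa_+)$.

If $T'\kappa_->C_1$, perturb $B$ as well, by the analogue of the first term of $H$. This has a real parameter $|s_d|\le\kappa_-^2/C$. It leaves $y^*B$ unchanged, adds $s_d$ to $B_d'$, adds a multiple $O(1/\kappa_-)$ of $s_d$ to $B_1'$, and changes no other $B_l'$.

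Start from any pair $(A,B)\in\mathcal U'$. We bound the proportion of parameters for which the perturbed pair lies in $\mathcal E(\gamma')$. For $3\le l\le d-1$, the function $F_l'$ depends only on $s_l$. It is affine, with derivative $1/A_2'$. These conditions therefore cost a factor $O((T'\kappa_+)^{-2(d-3)})$.

With those parameters fixed, $(F_1',F_d')$ is an affine function of $(s_1,s_d)$ with linear part
\[
\begin{pmatrix}1&O(1/(T'\kappa_-))\\O(1/(T'\kappa_+))&1\end{pmatrix}.
\]
Its determinant is at least $\frac12$ when $C_1$ is large. So the two remaining conditions cost $O((T'\kappa_+)^{-2}(T'\kappa_-)^{-2})$. If $T'\kappa_-\le C_1$, the same bound follows by using only $s_1$ and $F_1'$.

The proportion is thus
\[
\lesssim p_{\gamma'}\,\kappa_+^{-2(d-3)}\kappa_+^{-2}\kappa_-^{-2}\le p_{\gamma'}(\kappa_+\kappa_-)^{-(d-1)}.
\]
Average over the perturbations, using translation invariance of Lebesgue measure and \eqref{first}. The lemma follows.
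\end{proof}

\subsection{Proof of Theorem \ref{B}}

By Remark \ref{temp}, only the non-tempered case remains. Fix $k_0$ large. For $n\ge k_0$ consider the set of words
\[
\mathcal W_n:=E_{k_0}E_{k_0+1}\cdots E_n\,E_n\cdots E_{k_0+1}E_{k_0},
\]
and put $\Pi_k:=S_{k_0}\cdots S_k$. The matrices $D(z)$ commute with $L$, and $\sum_{k\ge k_0}e^{-\eta k}$ is small. So by Lemma \ref{prod} every $\gamma\in\mathcal W_n$ has the form \eqref{shape}, with $\Pi_n^2\le T_\gamma\le4^n\Pi_n^2$.

On $\mathcal U$ define
\[
Z_n:=\frac1{|\mathcal W_n|}\sum_{\gamma\in\mathcal W_n}\frac{\mathbf 1_{\mathcal E(\gamma)}}{p_\gamma}.
\]
By \eqref{first}, $\int Z_n\asymp1$. By Lemma \ref{pair}, $\int Z_n^2$ is bounded by a constant times the mean of $(\kappa_+\kappa_-)^{-(d-1)}$ over two independent uniform words.

Suppose that the left halves of the two words first differ at the letter from $E_k$. This has probability at most $\prod_{i=k_0}^{k-1}|E_i|^{-1}$, and \eqref{branch} gives $\kappa_+^{-1}\le C^k\Pi_k^2$. If the left halves agree, we use $\kappa_+^{-1}\le T'\le4^n\Pi_n^2$. The same bounds hold for $\kappa_-$ in terms of the right halves, which are independent of the left ones. Since $|E_i|\ge S_i^{2(d-1)}e^{\eta i}$ and $S_k\le e^{3k}$, we get, with a new constant $C$,
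\[
\int Z_n^2\lesssim\Big(\sum_{k\ge k_0}C^k\,e^{-\eta(k_0+\dots+(k-1))}\Big)^2<\infty.
\]

By the Paley--Zygmund inequality, there is a set of pairs $(A,B)$ of positive measure for which $Z_n\gtrsim1$ for infinitely many $n$. For such a pair and such an $n$, the number of $\gamma\in\mathcal W_n$ with $(A,B)\in\mathcal E(\gamma)$ is at least a constant times
\[
|\mathcal W_n|\min_\gamma p_\gamma\ge e^{\eta n^2-O(n)}.
\]
These words are distinct elements of $\Gamma$. They satisfy $d(\tau,\gamma\tau)=O(n^2)$, and $d(\So^A,\gamma\So^B)\le t_0$ by Lemma \ref{close}. Thus $N_{A,B}(t_0)=\infty$, and \eqref{subexp} fails. \qed

\begin{thebibliography}{99}

\bibitem{Ben} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997).

\bibitem{CZZ} R. Canary, T. Zhang and A. Zimmer, \emph{Patterson--Sullivan measures for transverse subgroups}, arXiv:2304.11515.

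\bibitem{Car} L. Carvajales, \emph{Growth of quadratic forms under Anosov subgroups}, arXiv:2004.05903.

\bibitem{CS} L. Carvajales and F. Stecker, \emph{Anosov representations acting on homogeneous spaces: domains of discontinuity}, arXiv:2308.08607.

\bibitem{ELO} S. Edwards, M. Lee and H. Oh, \emph{Anosov groups: local mixing, counting and equidistribution}, Geom. Topol. 27 (2023).

\bibitem{ELO2} S. Edwards, M. Lee and H. Oh, \emph{Local limit theorems and counting for transverse subgroups}, arXiv:2611.20668.

\bibitem{GV} R. Gangolli and V. S. Varadarajan, \emph{Harmonic analysis of spherical functions on real reductive groups}, Springer, 1988.

\bibitem{GW} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).

\bibitem{Hel} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{HT} R. Howe and E. C. Tan, \emph{Non-abelian harmonic analysis}, Springer, 1992.

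\bibitem{JM} D. Johnson and J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in Discrete groups in geometry and analysis, Birkh\"auser, 1987.

\bibitem{Kas} F. Kassel, \emph{Deformation of proper actions on reductive homogeneous spaces}, Math. Ann. 353 (2012).

\bibitem{KMO} D. M. Kim, Y. Minsky and H. Oh, \emph{Tent property of the growth indicator functions and applications}, Geom. Dedicata 218 (2024).

\bibitem{KOW} D. M. Kim, H. Oh and Y. Wang, \emph{Properly discontinuous actions, growth indicators, and conformal measures for transverse subgroups}, arXiv:2306.06846.

\bibitem{LWW} C. Lutsko, T. Weich and L. L. Wolf, \emph{Polyhedral bounds on the joint spectrum and temperedness of locally symmetric spaces}, arXiv:2402.02530.

\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{PP} J. Parkkonen and F. Paulin, \emph{Counting common perpendicular arcs in negative curvature}, Ergodic Theory Dynam. Systems 37 (2017).

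\bibitem{Qui} J.-F. Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. 77 (2002).

\bibitem{Wolf} L. L. Wolf, \emph{The limit cone and bounds on the growth indicator function}, arXiv:2511.06996.

\end{thebibliography}

\end{document}
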